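\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollarystar}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The projection constants of injective $C(K)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which numbers are projection constants of injective Banach
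spaces $C(K)$ when the compact space $K$ satisfies the countable chain
condition. They form an explicit set of rationals, generated by an
extension of the rule that defines the fusible numbers, and this set is
well ordered with order type $\eps_0$. Moreover, the constant is always
attained. Wolfe's 1978 description of such spaces covered the constants
below~$3$.

Both conclusions fail without the chain condition: for every real
$\lambda\ge3$ we construct a compact space $K$ such that $C(K)$ is
$(\lambda+\eps)$-injective for all $\eps>0$ and is not
$\lambda$-injective.
\end{abstract}

\maketitle

\section{Introduction}

Amir \cite{Amir62,Amir64} and Isbell and Semadeni \cite{IS} discovered a
gap among the projection constants of spaces of continuous functions: if
$C(K)$ is $\lambda$-injective for some $\lambda<2$, then it is
$1$-injective. General Banach spaces have no such gaps. Recovering a lost
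theorem of Pe{\l}czy\'nski, Kania and Lewicki \cite{KL1,KL2} found for
each $\lambda>1$ a subspace of $\ell_\infty$ which fails to be
$\lambda$-injective although it is \emph{$(\lambda^+)$-injective}, that
is, $(\lambda+\eps)$-injective for all $\eps>0$. No such space exists for
$\lambda=1$ \cite{Lindenstrauss,KL3}.

We consider the same two questions for the spaces $C(K)$, which were the
subject of \cite{IS}. Let $\lambda(K)$ be the projection constant of
$C(K)$, the infimum of those $\lambda$ for which $C(K)$ is
$\lambda$-injective. \emph{Which values does $\lambda(K)$ take, and is the
infimum attained?}

The numbers $3-2/n$ appear already in \cite{IS}. Ditor \cite{Ditor}
obtained lower bounds of the form $1+2\sum_i(1-1/n_i)$ for the norms of
averaging operators. The closest earlier work is that of Wolfe
\cite{Wolfe}, who described the compact spaces $K$ with the countable
chain condition (ccc) for which $\lambda(K)<3$. Further injective spaces
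$C(K)$ were constructed by Blasco and Ivorra \cite{BI}. To our knowledge,
neither question has been answered in the range $\lambda\ge3$, even for
separable~$K$.

The answer involves the following operation. For $x_1,\dots,x_k\ge0$, let
$\Phi(x_1,\dots,x_k)$ be the unique real number $y$ such that
\[
\sum_{i=1}^k(1+x_i-y)_+=1 .
\]
Let $\F$ be the smallest set which contains $0$ and is closed under
$\Phi$, for all $k\ge1$. If $|x-y|<1$, then $\Phi(x,y)=(x+y+1)/2$. This
special case generates the \emph{fusible numbers} of Erickson, Nivasch
and Xu \cite{ENX}.

\begin{theoremA}
Let $K$ be a ccc compact space such that $C(K)$ is injective. Then
$\lambda(K)\in1+2\F$, and $C(K)$ is $\lambda(K)$-injective. Conversely,
every element of $1+2\F$ equals $\lambda(K)$ for some separable compact
space $K$. The set $1+2\F$ is closed, consists of rational numbers, and is
well ordered with order type $\eps_0$.
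\end{theoremA}

Here $\eps_0$ is the supremum of the ordinals
$\omega,\omega^\omega,\omega^{\omega^\omega},\dots$. The list of constants
begins
\[
1,\quad 2,\quad \tfrac73,\quad \tfrac52,\quad\dots,\quad 3-\tfrac2n,
\quad\dots,\quad 3,\quad \tfrac{19}{6},\quad\dots .
\]
Thus, for ccc spaces, the classical gap to the right of $1$ recurs to the
right of every number.

\begin{corollarystar}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\lambda\ge1$ there is $\eps>0$ such that every
$(\lambda+\eps)$-injective space $C(K)$ with $K$ ccc is
$\lambda$-injective.
\item Every complemented closed unital self-adjoint subalgebra of
$\ell_\infty$ or of $L_\infty[0,1]$ is the range of a projection of
minimal norm, and this norm belongs to $1+2\F$.
\end{enumerate}
\end{corollarystar}

Our second theorem shows that the chain condition is essential, both for
the list of values and for attainment. It also shows that for
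$\lambda\ge3$ the examples in Pe{\l}czy\'nski's theorem can be taken to be
spaces of continuous functions.

\begin{theoremB}
For every real $\lambda\ge3$ there is a compact space $K$ such that $C(K)$
is $(\lambda^+)$-injective but not $\lambda$-injective.
\end{theoremB}

Theorem~A is proved by transfinite induction along $\F$. We attach a local
projection constant to each point of $K$ and cut $K$ open along the set
where this constant is close to its maximum. To close the cut, one has to
distribute a unit mass among the branches which meet at a point, and the
cheapest distribution leads to $\Phi$. The lower estimate is a local form
of the arguments in \cite{Amir64,IS,Ditor}. The main work is to show that
closing the cut produces no constants outside the list. This requires
extension operators from \v{C}ech--Stone remainders; the connection
between injectivity and extension from remainders was studied in
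\cite{Wolfe}. For Theorem~B we encode in $K$ a linear programme whose
optimal value is not attained.

\subsection*{Organisation}
The results hold for real and for complex scalars; by
Lemma~\ref{lem:averaging} it suffices to treat the real case.
Section~\ref{sec:prelim} fixes the notation, and
Sections~\ref{sec:F}--\ref{sec:A} prove Theorem~A and its corollary.
Section~\ref{sec:B}, which depends only on Section~\ref{sec:prelim},
proves Theorem~B.

\section{Preliminaries: kernels and Stonean covers}\label{sec:prelim}

A Banach space is \emph{$\lambda$-injective} if operators into it extend
from arbitrary subspaces with the norm increased by a factor of at most
$\lambda$. Compact spaces are Hausdorff. A compact space $G$ is
\emph{Stonean} if disjoint open sets have disjoint closures. We use the
following standard facts \cite{DDLS,Gleason}. If $G$ is Stonean, then
$C(G)$ is $1$-injective, $C(G,\R)$ is Dedekind complete, and the closure
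of an open set $V\subset G$ is clopen and equals $\beta V$. Stonean spaces
are projective: continuous maps from $G$ lift through continuous
surjections of compact spaces. Every compact space $K$ has a
\emph{Stonean cover}, that is, a continuous surjection $\pi\colon G\to K$
with $G$ Stonean.

The ccc passes to open subsets, dense subsets, closures and continuous
images. In a ccc space every family of open sets has a countable subfamily
whose union is dense in the union of the family. In particular, every open
subset of a ccc compact space has a dense subset which is cozero, that is,
open and $\sigma$-compact.

For a compact space $Z$, let $M(Z)$ be the space of real Radon measures on
$Z$. We shall often use that $|\sigma(B)|\le\|\sigma\|/2$ for all Borel
sets $B$ if $\sigma\in M(Z)$ has total mass zero.

\begin{definition}
A \emph{kernel} from a Tychonoff space $X$ to a compact space $Z$ is a
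weak$^*$-continuous map $x\mapsto\tau_x\in M(Z)$ with
$\|\tau\|:=\sup_x\|\tau_x\|<\infty$. If $\pi\colon Z\to K$ is a continuous
surjection and $U\subset K$ is open, an \emph{averaging kernel} for $\pi$
over $U$ is a kernel $\mu$ from $U$ to $Z$ with $\pi_*\mu_t=\delta_t$ for
$t\in U$. When $U$ is not mentioned, $U=K$.
\end{definition}

A kernel extends to $\beta X$, and $x\mapsto|\tau_x|(V)$ is lower
semicontinuous for open $V\subset Z$. If $X$ is compact, the map
$\sigma\mapsto\tau[\sigma]:=\int\tau_x\,d\sigma(x)$ is weak$^*$-continuous
on $M(X)$. By Tietze's theorem, a kernel whose values are carried by a
closed set $N\subset Z$ is a kernel to $N$. If $\tau$ is positive, then
$x\mapsto\|\tau_x\|$ is continuous. Hence, for a continuous function
$m\ge0$, the \emph{truncation of $\tau$ at level $m$},
\[
x\longmapsto\min\{1,m(x)/\|\tau_x\|\}\,\tau_x
\qquad(\text{interpreted as $0$ when }\tau_x=0),
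\]
is again a positive kernel.

The next lemma is well known; compare \cite{Pelczynski}.

\begin{lemma}\label{lem:averaging}
Over either scalar field, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C(K)$ is $\lambda$-injective;
\item every continuous map of a compact space onto $K$ has an averaging
kernel of norm at most~$\lambda$;
\item some Stonean cover of $K$ has an averaging kernel of norm at most
$\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (i), the isometry $f\mapsto f\circ\pi$ has a left inverse $u$ with
$\|u\|\le\lambda$, and $\mu_t:=\operatorname{Re}u^*\delta_t$ is an
averaging kernel. Clearly (ii) implies (iii). An averaging kernel defines
a left inverse of the same norm, so (iii) makes $C(K)$ a
$\lambda$-complemented subspace of a $1$-injective space.
\end{proof}

\section{The set $\F$}\label{sec:F}

We have $\Phi(x_1,\dots,x_k)\le y$ if and only if
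$\sum_i(1+x_i-y)_+\le1$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(x_1,\dots,x_k)=\max_{\emptyset\ne I\subset\{1,\dots,k\}}
\frac{1}{|I|}\Bigl(|I|-1+\sum_{i\in I}x_i\Bigr).
\end{equation}
So $\Phi$ is continuous and symmetric, dominates each of its arguments,
and does not decrease when arguments are increased or added. Also
$\Phi(x,x)=x+\frac12$, whence $\F+\frac12\subset\F$.

\begin{lemma}\label{lem:F}
The set $\F$ is closed in $\R$, consists of rationals, and is well ordered
with order type~$\eps_0$.
\end{lemma}

\begin{proof}
Rationality follows from \eqref{eq:Phi}.

\smallskip\noindent\emph{Order type.}
For a partially ordered set $W$, let $W^*$ be the set of finite sequences
in $W$, where $s\le s'$ means that $s$ is dominated termwise by a
subsequence of $s'$. We use the quantitative form of Higman's theorem
\cite{dJP,Schmidt}: if all linear extensions of $W$ are well orders of
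type at most $\xi$, then all linear extensions of $W^*$ are well orders of
type at most $\omega^{\omega^{\xi+1}}$.

Put $\F_n:=\F\cap[0,n/2]$, so that $\F_0=\{0\}$, and assume that $\F_n$ is
well ordered of type less than $\eps_0$. For
$(s_1,\dots,s_m)\in(\F_n^*)^*$, set $y_0:=0$, $y_j:=\Phi(y_{j-1},s_j)$ and
$\Psi(s_1,\dots,s_m):=y_m$. The map $\Psi$ is monotone. Hence it is
monotone for some linear extension of $(\F_n^*)^*$, and its range is well
ordered of type less than $\eps_0$. If $y=\Phi(x_1,\dots,x_k)$ and $x_1$
is the largest argument, then $x_i\le y-\frac12$ for $i\ge2$ by
\eqref{eq:Phi}. By induction on the length of an expression, the range of
$\Psi$ therefore contains $\F_{n+1}$. It follows that $\F$ is well ordered
of type at most $\eps_0$. Equality holds because $\F$ contains the fusible
numbers, which have order type $\eps_0$ \cite[Theorem~1.1]{ENX}.

\smallskip\noindent\emph{Closedness.}
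We adapt an argument from \cite[Section~2]{ENX}. The closure
$\overline\F$ is well ordered too. Suppose that $y$ is the least element
of $\overline\F\setminus\F$, and let $y_m\to y$ with $0<y_m\in\F$. A
shortest expression for $y_m$ gives $y_m=\Phi(x_1^m,\dots,x_{k_m}^m)$,
where $x_i^m\in\F$, $k_m\ge2$, and the weights $1+x_i^m-y_m$ are positive
with sum $1$.

If these weights are not bounded away from $0$, then
$y-1\in\overline\F$. Thus $y-1\in\F$, and so $y\in\F$. If they are all at
least $c>0$, then $k_m\le1/c$ and $x_i^m\le y_m-c$. Passing to a
subsequence, we get $y=\Phi(x_1,\dots,x_k)$ with $x_i\in\overline\F$ and
$x_i<y$, and again $y\in\F$. Both cases contradict the choice of $y$.
\end{proof}

We write $s(\alpha)$ for the successor of $\alpha$ in $\F$. Thus
$\alpha<s(\alpha)\le\alpha+\frac12$.

\begin{remark}
The least positive element of $\F$ is $\frac12$. If $\Phi$, applied to
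elements of $\F$, gives a value below $1$, then at most one argument is
non-zero. With $k$ zeros we have
$\Phi(1-\frac1n,0,\dots,0)=1-\frac1{n(k+1)}$, so
$\F\cap[0,1)=\{1-\frac1n:n\ge1\}$. An element $y>1$ of $\F$, written with
$k\ge2$ positive weights, equals $1+(\sum_ix_i-1)/k$ with all
$x_i\ge\frac12$. The least such number is
$s(1)=\Phi(\frac12,\frac23)=\frac{13}{12}$. This gives the list in the
introduction.
\end{remark}

\section{Local projection constants}\label{sec:local}

\begin{definition}
Let $\pi\colon G\to K$ be a Stonean cover. For $t\in K$, let
$v(t)=v_K(t)\in[0,\infty]$ be the infimum of those $b\ge0$ for which $\pi$
has an averaging kernel of norm at most $1+2b$ over some open
neighbourhood of $t$.

Let $U\subset K$ be open and let $g$ be a bounded continuous function on
$U$, possibly a constant. A \emph{$g$-pair} over $U$ consists of an
averaging kernel $\mu$ over $U$ and a kernel $\rho$ of probability
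measures from $U$ to $G$ such that
\[
\|\mu_t-\rho_t\|\le2\bigl(g(t)-v(t)\bigr)\qquad(t\in U).
\]
\end{definition}

The function $v$ is upper semicontinuous. For a $g$-pair we have $v\le g$
and $\|\mu_t\|\le1+2g(t)$. Wherever $g(t)=v(t)$, the measure
$\mu_t=\rho_t$ is a probability carried by $\pi^{-1}(t)$.

\begin{lemma}\label{lem:locality}
Let $U$ be an open subspace of two compact spaces $K$ and $K'$, with
Stonean covers $\pi\colon G\to K$ and $\pi'\colon G'\to K'$. Then
$v_K=v_{K'}$ on $U$. If $\pi$ has a $g$-pair near a point $t\in U$, then
so does~$\pi'$.
\end{lemma}

\begin{proof}
Choose a continuous $\chi\colon K\to[0,1]$, equal to $1$ near $t$, with
support in $U$. Choose a clopen set $W$ with
$\pi^{-1}(\operatorname{supp}\chi)\subset W\subset\pi^{-1}(U)$, a
continuous $h\colon W\to G'$ with $\pi'h=\pi|_W$, and a point $z\in G'$.
The map
\[
\sigma\longmapsto h_*\bigl((\chi\circ\pi)\sigma\bigr)
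+\Bigl(\int(1-\chi\circ\pi)\,d\sigma\Bigr)\delta_z
\]
is a weak$^*$-continuous linear contraction from $M(G)$ to $M(G')$. It
preserves probability measures, and it takes averaging kernels near $t$ to
averaging kernels near $t$. The situation is symmetric, so both assertions
follow.
\end{proof}

In particular, $v$ does not depend on the cover, and it is well defined on
every locally compact space.

\begin{lemma}\label{lem:patching}
Let $X$ be a locally compact, $\sigma$-compact space on which $v$ is
bounded, and let $Y=\beta X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $v_Y(y)=\limsup_{X\ni x\to y}v(x)$ for $y\in Y$, and
$\lambda(Y)=1+2\sup_Xv$.
\item If $g\in C(Y)$ and there is a $g$-pair near every point of $X$, then
there is a $g$-pair over~$Y$.
\end{enumerate}
\end{lemma}

Here and below, the upper limit allows $x=y$ when $y\in X$.

\begin{proof}
We work with a Stonean cover of $Y$, in which $X$ is open.

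(i) Let $g\in C(Y)$ satisfy $g>v$ on $X$. A locally finite partition of
unity on $X$ combines local averaging kernels into an averaging kernel
over $X$ with $\|\mu_x\|\le1+2g(x)$. Its extension to $Y$ is an averaging
kernel with the same bound, so $v_Y\le g$. The upper limit in (i) is an
upper semicontinuous function of $y$, and it is the infimum of these
functions $g$. This proves one inequality, and the other holds because
$v_Y$ is upper semicontinuous. Constant functions $g$ give the formula for
$\lambda(Y)$.

(ii) Combine the local pairs by a partition of unity and extend both
kernels to $Y$. Given $y\in Y$, use (i) to choose a net $x_i\to y$ in $X$
with $v(x_i)\to v_Y(y)$. The required inequality at $y$ follows from the
lower semicontinuity of the norm.
\end{proof}

The following estimate is the source of the operation $\Phi$.

\begin{lemma}\label{lem:branching}
Let $\phi\colon Y\to K$ be a continuous surjection of compact spaces. Let
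$X\subset Y$ be a set such that $\phi^{-1}(\phi(x))=\{x\}$ for $x\in X$,
and put $\bar v(y):=\limsup_{X\ni x\to y}v(\phi(x))$ for
$y\in\overline X$. Let $\pi_Y\colon G\to Y$ be a Stonean cover, let $\mu$
be an averaging kernel for $\phi\pi_Y$ over $U$ with $\|\mu\|\le1+2b$, and
put $\nu_t:=(\pi_Y)_*\mu_t$. Then, for $t\in U$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\nu_t|(Y\setminus\phi^{-1}(t))\le2(b-v(t))$;
\item $\nu_t(\{y\})\ge1+\bar v(y)-b$ for
$y\in\overline X\cap\phi^{-1}(t)$;
\item $v(t)\ge\Phi(\bar v(y_1),\dots,\bar v(y_k))$ for distinct points
$y_1,\dots,y_k\in\overline X\cap\phi^{-1}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi:=\phi\pi_Y$, and let $\chi\colon K\to[0,1]$ be continuous and
equal to $1$ near $t$. Then $t'\mapsto(\chi\circ\pi)\mu_{t'}$ is an
averaging kernel near $t$, and its norm at $t'$ is at most
$1+2b-\|(1-\chi\circ\pi)\mu_{t'}\|$. Lower semicontinuity gives
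$\|(1-\chi\circ\pi)\mu_t\|\le2(b-v(t))$. Shrinking the support of $\chi$,
we obtain (i).

If $x\in X$ and $\phi(x)\in U$, then $\nu_{\phi(x)}(\{x\})=1$, so (i)
reads $\|\delta_x-\nu_{\phi(x)}\|\le2(b-v(\phi(x)))$. In the limit,
\[
\|\delta_y-\nu_t\|\le2(b-\bar v(y))
\qquad(y\in\overline X\cap\phi^{-1}(t)).
\]
As $\delta_y-\nu_t$ has total mass zero, (ii) follows.

For (iii), put $m:=\nu_t(\{y_1,\dots,y_k\})$. Evaluating
$\delta_{y_i}-\nu_t$ on $\{y_i\}$ and on $\{y_j:j\ne i\}$ gives
$b-\bar v(y_i)\ge\max\{1,m\}-\nu_t(\{y_i\})$. Hence
\[
kb-\sum_i\bar v(y_i)\ge k\max\{1,m\}-m\ge k-1 .
\]
The same applies to every subfamily, so
$b\ge\Phi(\bar v(y_1),\dots,\bar v(y_k))$ by \eqref{eq:Phi}. By choosing
other $U$ and $\mu$, we can take $b$ arbitrarily close to $v(t)$.
\end{proof}

If $X$ is a dense cozero subset of $K$ on which $v$ is bounded and
$\phi\colon\beta X\to K$ is the canonical map, then the lemma applies, and
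$\bar v=v_{\beta X}$ by Lemma~\ref{lem:patching}.

\begin{lemma}\label{lem:top}
If $v<\alpha+\frac12$ on $K$, then every closed ccc subset $L$ of
$\{v\ge\alpha\}$ is Stonean.
\end{lemma}

\begin{proof}
Suppose that $A,B$ are disjoint open subsets of $L$ and
$t\in\overline A\cap\overline B$. By the ccc we may assume that $A$ and
$B$ are $\sigma$-compact. Let $\pi\colon G\to K$ be a Stonean cover. The
sets $\pi^{-1}(A)$ and $\pi^{-1}(B)$ are $\sigma$-compact, and each misses
the closure of the other. Such sets have disjoint open neighbourhoods, so
some clopen set $W\subset G$ contains the first and misses the second. Let
$Y$ be the topological sum of $\pi(W)$ and $\pi(G\setminus W)$, with its
natural map onto $K$. Points of $A\cup B$ have exactly one preimage; let
$X$ be the set of these preimages. The point $t$ has two preimages, both
in $\overline X$ and both with $\bar v\ge\alpha$. By
Lemma~\ref{lem:branching}(iii), $v(t)\ge\alpha+\frac12$, a contradiction.
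\end{proof}

\section{The cutting construction}\label{sec:cut}

We first show that $K$ can be cut open along a ccc set without disturbing
a given dense open set.

\begin{lemma}\label{lem:cut}
Let $K$ be a ccc compact space with $C(K)$ injective, and let
$O\subset K$ be open and dense. There is a dense cozero set $X\subset O$
with the following property. If $\phi\colon\beta X\to K$ is the canonical
map and $N$ is the closure of the union of its non-trivial fibres, then
$N$ is a ccc subset of $\beta X\setminus X$ and
$\phi(N)\cap O=\emptyset$.
\end{lemma}

\begin{proof}
Start with any dense cozero set $X\subset O$. Let $D$ be the union of the
non-trivial fibres of $\phi$. Then
$N=\overline D\subset\beta X\setminus X$.

\smallskip\noindent\emph{The set $N$ is ccc.}
Let $\nu$ be an averaging kernel for $\phi$, and put
\begin{equation}\label{eq:e}
e_y:=\delta_y-\nu_{\phi(y)}\qquad(y\in\beta X).
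\end{equation}
We have $\phi_*e_y=0$, and every compact set $C$ disjoint from $N$ equals
$\phi^{-1}(\phi(C))$. So $e$ is a kernel from $\beta X$ to $N$.

Let $(A_i)_{i\in I}$ be disjoint non-empty open subsets of $N$. Choose
$y_i\in A_i\cap D$ and another point $y_i'$ of the same fibre. Choose a
continuous $f_i\colon N\to[0,1]$ which vanishes off $A_i$ and at $y_i'$,
with $f_i(y_i)=1$. Then $e_{y_i}(f_i)-e_{y_i'}(f_i)=1$. Hence the open
sets $V_i:=\{y\in\beta X:|e_y(f_i)|>\frac13\}$ are non-empty, and no point
lies in more than $3\|e\|$ of them. Every non-empty open set has a
non-empty open subset which meets only finitely many $V_i$: intersect it
with as many $V_i$ as possible. Since $\beta X$ is ccc, countably many
such subsets have dense union. Therefore $I$ is countable.

\smallskip\noindent\emph{Enlarging $X$.}
The set $D_X:=D\cap\phi^{-1}(O)$ is ccc. Hence there is a cozero set $X'$
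with $X\subset X'\subset O$ such that $D_X\cap\phi^{-1}(X')$ is dense in
$D_X$. We claim that
\[
v_{\beta X}\ge\gamma\text{ on }D_X
\quad\Longrightarrow\quad
v_{\beta X'}\ge\gamma+\tfrac12\text{ on }D_{X'} .
\]
Indeed, $\phi$ factors through the canonical surjection
$\psi\colon\beta X\to\beta X'$. Every $y'\in D_{X'}$ equals $\psi(y)$ for
some $y\in D_X$. Choose a net $y_i\to y$ in $D_X\cap\phi^{-1}(X')$. Then
$\psi(y_i)=\phi(y_i)\in X'$, and $v(\phi(y_i))\ge\gamma+\frac12$ by
Lemma~\ref{lem:branching}(iii). Since $\psi(y_i)\to y'$, the claim follows
by upper semicontinuity.

Iterate this step, beginning with $\gamma=0$. All the functions
$v_{\beta X}$ are bounded by $\sup_Kv<\infty$, so after finitely many steps
$D_X=\emptyset$. Then the open set $\phi^{-1}(O)$ misses $N$.
\end{proof}

In the next three lemmas, $X$ is locally compact and $\sigma$-compact,
$Y=\beta X$, and $N$ is a closed ccc subset of $Y\setminus X$.

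\begin{lemma}\label{lem:remainder}
The space $N$ is Stonean. If $v$ is bounded on $X$, then $v_Y|_N$ is
continuous.
\end{lemma}

\begin{proof}
Suppose that $A,B\subset Y$ are disjoint $\sigma$-compact sets which are
closed in $X\cup A\cup B$. The latter space is normal and its
\v{C}ech--Stone compactification is $Y$, so
$\overline A\cap\overline B=\emptyset$. This applies to any two disjoint
cozero subsets of $N$. By the ccc, $N$ is Stonean.

It also applies to $A=\{x\in X:v(x)\ge\gamma\}$ and a cozero subset $B$ of
$N$ which is dense in $N\setminus\overline A$. Thus $N\cap\overline A$ is
open in $N$. By Lemma~\ref{lem:patching}(i),
$\{v_Y>\gamma\}\subset\overline A\subset\{v_Y\ge\gamma\}$. As $\gamma$ is
arbitrary, $v_Y|_N$ is lower semicontinuous, and hence continuous.
\end{proof}

Call a clopen subset $A$ of $N$ \emph{flexible} if there is a positive
kernel $T$ from $Y$ to $N$ with $T_y\ge\delta_y$ for all $y\in A$. Let
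$N_0$ be the closure of the union of the flexible sets, and put
$R:=N\setminus N_0$. Both sets are clopen in $N$. We show that functions
on $N_0$ have a positive linear extension to $Y$, whereas on $R$ every
kernel has zero diagonal outside a meagre set.

\begin{lemma}\label{lem:flexible}
There is a positive kernel $E$ from $Y$ to $N$ with $E_y=\delta_y$ for
$y\in N_0$ and $E_y=0$ for $y\in R$.
\end{lemma}

\begin{proof}
\emph{Localising.}
Let $T$ be a positive kernel with $T_y\ge\delta_y$ on a non-empty clopen
set $A\subset N$, and let $\eps>0$. Put
$m:=\inf_{y\in A}T_y(\{y\})\ge1$. Choose $y_0\in A$ and a clopen
neighbourhood $B$ of $y_0$ in $N$ with $T_{y_0}(B)<(1+\eps)m$. This
inequality persists on a clopen neighbourhood $A'\subset A\cap B$ of
$y_0$. Let $T'$ be the truncation of $y\mapsto m^{-1}T_y|_B$ at level
$1+\eps$. Then
\[
0\le T'\le T,\qquad\|T'\|\le1+\eps,\qquad
T'_y\ge\delta_y\quad(y\in A').
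\]

\smallskip\noindent\emph{Gluing.}
By maximality and the ccc, we obtain countably many disjoint clopen sets
$A_i$ whose union is dense in $N_0$, and positive kernels $S^i$ with
$\|S^i\|\le1+\eps$ and $S^i_y\ge\delta_y$ on $A_i$. Let $(X_i)$ be an
increasing sequence of compact subsets of $X$ whose interiors cover $X$.
Choose continuous $\psi_i\colon Y\to[0,1]$ which vanish on $X_i$ and
satisfy $\psi_i|_N=1_{A_i}$, and put
$\chi_i:=\psi_i\prod_{j<i}(1-\psi_j)$. Then $\sum_i\chi_i\le1$, and
$\chi_i=1$ on $A_i$. The sum $\sum_i\chi_iS^i$ is locally finite on $X$,
so its restriction to $X$ extends to a positive kernel $S$ on $Y$. The
inequality
\[
\|S_y-S^i_y\|\le2(1+\eps)(1-\chi_i(y))
\]
holds on $X$, and hence on $Y$. Thus $S=S^i$ on $A_i$, and by continuity
\begin{equation}\label{eq:S}
\|S\|\le1+\eps,\qquad S_y\ge\delta_y\quad(y\in N_0).
\end{equation}
Moreover, if a positive kernel $T$ with $T_y\ge\delta_y$ on all of $N_0$
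is given, we can take every $S^i\le T$, and then $S\le T$.

\smallskip\noindent\emph{Passing to the limit.}
We construct positive kernels $T^k$ with $T^k_y\ge\delta_y$ and
$\|T^k_y\|\le1+2^{-k}$ for $y\in N_0$. The first is given by
\eqref{eq:S}. Given $T^k$, choose $0\le S\le T^k$ satisfying \eqref{eq:S}
with $\eps=2^{-k-1}$. Then $\|T^k_y-S_y\|\le2^{-k}$ on $N_0$. Obtain
$T^{k+1}$ by subtracting from $T^k$ the truncation of $T^k-S$ at level
$2^{-k}$. This kernel is positive, agrees with $S$ on $N_0$, and satisfies
$\|T^{k+1}-T^k\|\le2^{-k}$. The kernels $T^k$ converge uniformly to a
positive kernel which equals $\delta_y$ at each $y\in N_0$. Multiply it by
a continuous function $Y\to[0,1]$ equal to $1$ on $N_0$ and to $0$ on $R$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\pi_Y\colon G\to Y$ be a Stonean cover. Suppose that there is a
kernel $\rho$ of probability measures from $Y$ to $G$ such that $\rho_y$
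is carried by $\pi_Y^{-1}(y)$ for $y\in N$. Then, for every kernel $\tau$
from $Y$ to $N$, the set $\{y\in R:\tau_y(\{y\})\ne0\}$ is meagre in $N$.
\end{lemma}

\begin{proof}
The kernel $z\mapsto\tau_{\pi_Y(z)}$ defines an order bounded operator
$C(N)\to C(G)$. Since $C(G)$ is Dedekind complete, this operator has a
modulus. So there is a positive kernel $\tau'$ from $G$ to $N$ with
$\tau'_z\ge|\tau_{\pi_Y(z)}|$ for all $z$. Then $T_y:=\tau'[\rho_y]$ is a
positive kernel from $Y$ to $N$, and $T_y\ge|\tau_y|$ for $y\in N$. The
set in question is therefore covered by the closed sets
$\{y\in R:nT_y\ge\delta_y\}$, $n\ge1$. Their interiors in $N$ are empty,
because $R$ has no non-empty flexible subset.
\end{proof}

The last lemma of this section will allow us to choose weights on the
fibres continuously.

\begin{lemma}\label{lem:sheets}
Let $q\colon N\to L$ be a continuous map between Stonean spaces, let $\nu$
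be a kernel from $L$ to $N$, and let $\kappa>0$. Suppose that
$|\nu_t(B)|\le\kappa$ whenever $B\subset N$ is clopen and $t\notin q(B)$.
Let $H\subset N$ be a clopen set such that $\nu_{q(y)}(\{y\})>\kappa$ for
all $y$ in a dense subset of $H$. Then $H$ is a finite disjoint union of
clopen sets, each of which is mapped by $q$ homeomorphically onto a clopen
subset of~$L$.
\end{lemma}

\begin{proof}
Suppose that $A\subset H$ is clopen and $q(A)$ is nowhere dense. By
continuity, $|\nu_t(B)|\le\kappa$ for all clopen $B\subset A$ and all
$t\in L$. Hence $|\nu_t(\{y\})|\le\kappa$ for all $y\in A$ and $t\in L$,
which forces $A=\emptyset$. For an arbitrary clopen $A\subset H$, apply
this to the clopen set $A\setminus q^{-1}(\operatorname{int}q(A))$. It
follows that $q(A)$ is open. Thus $q|_H$ is an open map.

Let $A_1,\dots,A_n\subset H$ be disjoint clopen sets with
$\bigcap_iq(A_i)\ne\emptyset$. The set
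$\{t\in q(A_i):|\nu_t|(A_i)>\kappa\}$ is open and dense in the clopen set
$q(A_i)$. These $n$ sets therefore have a common point, and
$n\le\|\nu\|/\kappa$. So the fibres of $q|_H$ have bounded cardinality.

Every non-empty clopen $A\subset H$ has a non-empty clopen subset on which
$q$ is injective. Indeed, take a largest fibre of $q|_A$ and disjoint
clopen neighbourhoods $A_1,\dots,A_n\subset A$ of its points; then
$A_1\cap q^{-1}(\bigcap_iq(A_i))$ is such a subset. Now take a maximal
family of non-empty clopen subsets of $H$ on which $q$ is injective and
whose images are disjoint. Its union $V$ is mapped homeomorphically onto a
dense open subset of $q(H)$. Hence the clopen set $\overline V=\beta V$ is
mapped homeomorphically onto $q(H)=\beta(q(V))$. Removing $\overline V$
from $H$ lowers the largest cardinality of a fibre, and induction
completes the proof.
\end{proof}

\section{Proof of Theorem~A}\label{sec:A}

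\begin{theorem}\label{thm:rounding}
Let $\alpha\in\F$, and let $K$ be a ccc compact space with
$\lambda(K)<1+2s(\alpha)$. Then some Stonean cover of $K$ has an
$\alpha$-pair over $K$. In particular, $C(K)$ is $(1+2\alpha)$-injective.
\end{theorem}

\begin{proof}
We argue by induction on $\alpha\in\F$. Put
$\kappa:=s(\alpha)-\alpha\in(0,\frac12]$, and fix $b$ with
$\alpha\le b<s(\alpha)$ and $\lambda(K)<1+2b$. Then
$v\le b<\alpha+\frac12$ on $K$.

If $\alpha=0$, then $K$ is Stonean by Lemma~\ref{lem:top}, and we take the
identity cover and $\mu_t=\rho_t=\delta_t$. Assume that $\alpha>0$. Let
$V$ be the interior of the closed set $\{v\ge\alpha\}$. Then $\overline V$
is ccc, hence Stonean by Lemma~\ref{lem:top}, and so $v=0$ on $V$ by
Lemma~\ref{lem:locality}. Thus $V=\emptyset$, and the open set
$O:=\{v<\alpha\}$ is dense.

Take $X\subset O$, $\phi\colon Y=\beta X\to K$ and $N$ from
Lemma~\ref{lem:cut}. Put $L:=\phi(N)\subset\{v\ge\alpha\}$ and
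$q:=\phi|_N$. By Lemmas~\ref{lem:top} and~\ref{lem:remainder}, $L$ and $N$
are Stonean. We have $N=\phi^{-1}(L)$, and $\phi$ maps $Y\setminus N$
homeomorphically onto $K\setminus L$. Write $u:=v_Y$, so that
$u=v\circ\phi$ on $Y\setminus N$. Fix a Stonean cover
$\pi_Y\colon G\to Y$.

\smallskip\noindent\emph{Step 1: a pair over $Y$.}
Let $x\in X$, and let $\gamma<\alpha$ be the largest element of $\F$ with
$\gamma\le v(x)$. Choose a cozero neighbourhood $U$ of $x$ with
$\sup_Uv<s(\gamma)$. By Lemma~\ref{lem:patching}(i), the induction
hypothesis applies to $\beta U$. By Lemma~\ref{lem:locality} there is a
$\gamma$-pair near $x$, and in particular $v(x)=\gamma$. Since $\F$ is
closed, Lemma~\ref{lem:patching}(i) now shows that
\[
u(Y)\subset\F\cap[0,\alpha].
\]

By Lemma~\ref{lem:remainder}, $u|_N$ is continuous. So the function equal
to $u$ on $N$ and to $\alpha$ elsewhere is lower semicontinuous, and it
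dominates the upper semicontinuous function $u$. The Kat\v{e}tov--Tong
insertion theorem gives $g_0\in C(Y)$ with $u\le g_0\le\alpha$ and
$g_0=u$ on $N$. Choose $0\le f\in C(Y)$ with $\{f>0\}=X$, and put
$g:=\min\{\alpha,g_0+f\}$. Then $g=u$ on $N$ and $g>v$ on $X$. Hence there
is a $g$-pair near every point of $X$, and
Lemma~\ref{lem:patching}(ii) gives a $g$-pair $(\mu^Y,\rho^Y)$ over $Y$.
It satisfies
\begin{equation}\label{eq:equal}
\mu^Y_y=\rho^Y_y\qquad(y\in N).
\end{equation}
If $N=\emptyset$, then $Y=K$ and we are done. Otherwise, split
$N=N_0\cup R$ as in Section~\ref{sec:cut}. By \eqref{eq:equal},
Lemma~\ref{lem:rigid} is applicable.

\smallskip\noindent\emph{Step 2: weights on the fibres.}
Define a continuous function $a\colon N\to[0,1]$ by
$a:=(1+u-\alpha)_+$. If $y_1,\dots,y_k$ are distinct points of a fibre of
$q$, then $\Phi(u(y_1),\dots,u(y_k))$ belongs to $\F$, and it is at most
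$b<s(\alpha)$ by Lemma~\ref{lem:branching}(iii). It is therefore at most
$\alpha$, which means that
\begin{equation}\label{eq:sum}
\sum_{y\in q^{-1}(t)}a(y)\le1\qquad(t\in L).
\end{equation}
If $a(y)>0$, then $\alpha+a(y)/2=\Phi(\alpha,u(y))\in\F$, so
$a(y)\ge2\kappa$. Consequently the set $H:=R\cup\{a>0\}$ is clopen in $N$.

Take an averaging kernel for $\phi\pi_Y$ of norm at most $1+2b$. Let $\nu$
be as in Lemma~\ref{lem:branching}, and define $e$ by \eqref{eq:e}. Since
$e$ is a kernel to $N$, the restriction of $\nu$ to $L$ is a kernel from
$L$ to $N$. For $t\in L$, the part of $\nu_t$ outside $q^{-1}(t)$ has
total mass zero, and its norm is at most $2(b-\alpha)<2\kappa$ by
Lemma~\ref{lem:branching}(i). If $a(y)>0$, then
Lemma~\ref{lem:branching}(ii) gives
$\nu_{q(y)}(\{y\})\ge a(y)-(b-\alpha)>\kappa$. By Lemma~\ref{lem:rigid}
applied to $e$, we have $\nu_{q(y)}(\{y\})=1$ for all $y\in R$ outside a
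meagre set. Thus
\begin{equation}\label{eq:atoms}
\nu_{q(y)}(\{y\})>\kappa\quad
\text{for all $y\in H$ outside a meagre set},
\end{equation}
and Lemma~\ref{lem:sheets} applies to $H$.

We claim that a fibre of $q$ which meets $R$ contains only one point of
$H$. Otherwise, Lemma~\ref{lem:sheets} gives disjoint non-empty clopen
sets $A\subset R$ and $A'\subset H$ and a homeomorphism
$h\colon A'\to A$ with $qh=q|_{A'}$. The kernel
$\tau_y:=h_*(e_y|_{A'})$ from $Y$ to $N$ satisfies
\[
\tau_{h(y')}(\{h(y')\})=-\nu_{q(y')}(\{y'\})\qquad(y'\in A').
\]
In view of \eqref{eq:atoms} and Baire's theorem, this contradicts
Lemma~\ref{lem:rigid}.

Let $c\in C(N)$ be equal to $a$ on $N_0$ and to $1$ on $R$. It vanishes
off $H$. By \eqref{eq:sum} and the claim, its sum over each fibre is at
most $1$. Since $L$ is projective, $q$ has a continuous section
$\sigma\colon L\to N$. Put
\[
w_t:=\sum_{y\in q^{-1}(t)}c(y)\delta_y
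+\Bigl(1-\sum_{y\in q^{-1}(t)}c(y)\Bigr)\delta_{\sigma(t)}
\qquad(t\in L).
\]
By Lemma~\ref{lem:sheets}, $w$ is weak$^*$-continuous. Each $w_t$ is a
probability measure on $q^{-1}(t)$, and
\begin{equation}\label{eq:w}
w_{q(y)}\ge c(y)\delta_y,\qquad
1-c(y)\le\min\{1,\alpha-g(y)\}\qquad(y\in N).
\end{equation}
In particular, $w_{q(y)}=\delta_y$ for $y\in R$.

\smallskip\noindent\emph{Step 3: closing the cut.}
Let $E$ be the kernel from Lemma~\ref{lem:flexible}. The two positive
kernels
\[
y\longmapsto(1-c)E_y,\qquad
y\longmapsto\int_N\bigl(w_{q(x)}-c(x)\delta_x\bigr)\,dE_y(x)
\]
from $Y$ to $N$ have the same image under $q_*$, and hence the same norm
at each point. Let $E'$ and $E''$ be their respective truncations at level
$\min\{1,\alpha-g\}$. Then $q_*E'_y=q_*E''_y$, and
\[
\theta(y):=\|E'_y\|=\|E''_y\|\le\min\{1,\alpha-g(y)\}\qquad(y\in Y).
\]
By \eqref{eq:w}, the truncation has no effect at points of $N$. Therefore
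\[
E'_y=(1-c(y))\delta_y,\qquad E''_y=w_{q(y)}-c(y)\delta_y\qquad(y\in N);
\]
for $y\in R$, both sides of both equations vanish. Define kernels from $Y$
to $G$ by
\[
\mu_y:=\mu^Y\bigl[\delta_y-E'_y+E''_y\bigr],\qquad
\rho_y:=\rho^Y\bigl[(1-\theta(y))\delta_y+E''_y\bigr].
\]
Each $\rho_y$ is a probability measure, and
$(\phi\pi_Y)_*\mu_y=\delta_{\phi(y)}$. By \eqref{eq:equal}, we have
$\mu_y=\rho_y=\rho^Y[w_{q(y)}]$ for $y\in N$. So both kernels are constant
on the fibres of $\phi$, and they descend to kernels on $K$. Using
\eqref{eq:equal} once more, we get
\begin{align*}
\|\mu_y-\rho_y\|
&=\bigl\|\mu^Y_y-\rho^Y_y+\theta(y)\rho^Y_y-\rho^Y[E'_y]\bigr\|\\
&\le2(g(y)-u(y))+2\theta(y)\le2(\alpha-u(y)).
\end{align*}
In particular $\|\mu\|\le1+2\alpha$, so $v\le\alpha$ on $K$. The
inequality defining an $\alpha$-pair holds on $K\setminus L$ because
$u=v\circ\phi$ off $N$. It holds on $L$ because $\mu=\rho$ there.
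\end{proof}

\begin{theorem}\label{thm:realisation}
For every $\alpha\in\F$ there is a separable compact space $K$ with
$\lambda(K)=1+2\alpha$.
\end{theorem}

\begin{proof}
For $\alpha=0$, take $K=\beta\N$. Suppose that
$\alpha=\Phi(\alpha_1,\dots,\alpha_k)$ and that $K_i$ is separable with
$\lambda(K_i)=1+2\alpha_i$. By Lemma~\ref{lem:patching}(i) and upper
semicontinuity, $v_{K_i}$ attains the maximum $\alpha_i$ at some point
$t_i$. Put $X_i:=\N\times K_i$ and $Y_i:=\beta X_i$, and let $p_i\in Y_i$
be a cluster point of the sequence $((n,t_i))_n$. Then
$\lambda(Y_i)=1+2\alpha_i$ and $v_{Y_i}(p_i)=\alpha_i$.

Form $K$ from the topological sum of $Y_1,\dots,Y_k$ by identifying
$p_1,\dots,p_k$ to one point. This space is separable, and
Lemma~\ref{lem:branching}(iii), with $X=\bigcup_iX_i$, gives
$\lambda(K)\ge1+2\alpha$.

By Theorem~\ref{thm:rounding}, a Stonean cover of $Y_i$ has an averaging
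kernel $\mu^i$ such that $\|\mu^i\|\le1+2\alpha_i$ and $\mu^i_{p_i}$ is a
probability measure. The weights $w_i:=(1+\alpha_i-\alpha)_+$ have sum
$1$. The formula
\[
\mu_y:=\mu^i_y-\mu^i_{p_i}+\sum_{j=1}^kw_j\mu^j_{p_j}\qquad(y\in Y_i)
\]
defines an averaging kernel on $K$ for the sum of these covers. For
$y\in Y_i$ we have $\|\mu_y\|\le1+2\alpha_i+2(1-w_i)\le1+2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~A and its corollary]
Let $K$ be ccc with $\lambda(K)<\infty$. Since $\F$ is closed, there is a
largest $\alpha\in\F$ with $1+2\alpha\le\lambda(K)$. By
Theorem~\ref{thm:rounding}, $C(K)$ is $(1+2\alpha)$-injective. Hence
$\lambda(K)=1+2\alpha$, and the constant is attained. The other assertions
of Theorem~A are Theorem~\ref{thm:realisation} and Lemma~\ref{lem:F}.

For part (i) of the corollary, choose $\eps>0$ such that
$(\lambda,\lambda+\eps]$ misses $1+2\F$. In part (ii), the ambient algebra
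is $1$-injective and has a ccc spectrum. The subalgebra is therefore of
the form $C(K)$ with $K$ ccc, and it is the range of a projection of norm
at most $\lambda$ exactly when it is $\lambda$-injective.
\end{proof}

\section{Beyond the chain condition: proof of Theorem~B}\label{sec:B}

Fix a free ultrafilter $p$ on $\N$. The first lemma lets us impose a
stricter bound on an averaging kernel along an arbitrary set.

\begin{lemma}\label{lem:attach}
Let $\pi\colon G\to L$ be a Stonean cover and let
$\emptyset\ne D\subset L$. There is a compact space $K$ such that, for
every $\lambda$, the space $C(K)$ is $\lambda$-injective if and only if
$\pi$ has an averaging kernel $\mu$ with $\|\mu\|\le\lambda$ and
$\|\mu_t\|\le\lambda-2$ for all $t\in D$.
\end{lemma}

\begin{proof}
Give $\Gamma:=D\times\N\times\N$ the discrete topology, and put
\[
\mathcal A:=\Bigl\{(f,g)\in C(L)\oplus_\infty\ell_\infty(\Gamma):
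\lim_{n\to p}g(t,i,n)=f(t)\ \text{ for all }t\in D,\ i\in\N\Bigr\}.
\]
Identifying $f$ with $f\circ\pi$, we regard $\mathcal A$ as a closed
unital subalgebra of $C(G\sqcup\beta\Gamma)$. Thus $\mathcal A=C(K)$ for a
Stonean cover $\tilde\pi\colon G\sqcup\beta\Gamma\to K$. Let
$h\colon G\sqcup\beta\Gamma\to G$ be a continuous map which is the
identity on $G$ and sends each $(t,i,n)$ into $\pi^{-1}(t)$. Then
$f\circ\pi\circ h\in\mathcal A$ for every $f\in C(L)$. In particular, we
may identify $\tilde\pi(G)$ with $L$.

Given $\mu$ as in the statement, send
$(f,g)\in C(G)\oplus_\infty\ell_\infty(\Gamma)$ to $(f',g')$, where
\[
f'(t):=\mu_t(f),\qquad
g'(t,i,n):=g(t,i,n)-\lim_{m\to p}g(t,i,m)+\mu_t(f).
\]
This is a projection onto $\mathcal A$ of norm at most $\lambda$.

Conversely, let $\tilde\mu$ be an averaging kernel for $\tilde\pi$ of norm
at most $\lambda$. Each $x\in\Gamma$ is a whole fibre of $\tilde\pi$,
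since its indicator lies in $\mathcal A$. Hence
$\|\tilde\mu_{\tilde\pi(x)}-\delta_x\|\le\lambda-1$. Fix $t\in D$ and put
$x_i:=\lim_{n\to p}(t,i,n)\in\beta\Gamma$. Then $\tilde\pi(x_i)=t$, and so
$\|\tilde\mu_t-\delta_{x_i}\|\le\lambda-1$. The points $x_i$ are distinct,
so $\tilde\mu_t(\{x_i\})\to0$, and it follows that
$\|\tilde\mu_t\|\le\lambda-2$. The kernel $\mu_t:=h_*\tilde\mu_t$,
$t\in L$, has the required properties.
\end{proof}

Let $\Seq$ be the set of finite sequences $\sigma=(n_0,\dots,n_{l-1})$ in
$\N$, including the empty sequence, and write $\sigma n$ for $\sigma$
followed by $n$. Declare a set $U\subset\Seq$ open if
$\{n:\sigma n\in U\}\in p$ for every $\sigma\in U$. This is a well-known
extremally disconnected Tychonoff space \cite{DGS,Vaughan}, so
$G:=\beta\Seq$ is Stonean. A map $f$ from $\Seq$ to a compact space is
continuous if and only if $f(\sigma)=\lim_{n\to p}f(\sigma n)$ for all
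$\sigma$. Hence there are continuous maps $r_j\colon G\to\beta\N$,
$j\ge0$, with
\[
r_j(n_0,\dots,n_{l-1})=
\begin{cases}n_j&\text{if }j<l,\\ p&\text{if }j\ge l.\end{cases}
\]
The map $n\mapsto(n)$ extends to a right inverse of $r_0$. We use it to
identify $\beta\N$ with a closed subset $F$ of $G$, so that $p$ is
identified with $\emptyset$. On $F$ we have $r_0(x)=x$ and $r_j(x)=p$ for
$j\ge1$. The sequences of length at least $2$ are dense in $G$ and lie
outside $F$.

The next lemma says that, at suitable points, an arbitrary kernel from $G$
to $\beta\N$ behaves like a linear combination of the kernels
$x\mapsto\delta_{r_j(x)}$.

\begin{lemma}\label{lem:coefficients}
Let $e$ be a kernel from $G$ to $\beta\N$. There are real numbers
$a_0,a_1,\dots$, with
$a_0=\lim_{n\to p}(e_{(n)}-e_\emptyset)(\{n\})$, such that for every
$\eps>0$ there are a point $z\in\beta\N\setminus\{p\}$ and a clopen set
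$V\subset\beta\N$ with the following property. For every finite
$J\subset\{0,1,\dots\}$, some $y_J\in G$ satisfies
\[
r_j(y_J)=z\ \ (j\in J),\qquad r_j(y_J)=p\ \ (j\notin J),\qquad
\Bigl|e_{y_J}(V)-\sum_{j\in J}a_j\Bigr|<\eps .
\]
\end{lemma}

\begin{proof}
Put $d_{\sigma,n}:=e_{\sigma n}-e_\sigma$. These measures tend weak$^*$ to
$0$ as $n\to p$. Define bounded functions $a^k$ on $\Seq$ by the first two
of the equations
\begin{equation}\label{eq:limits}
a^0(\sigma)=\lim_{n\to p}d_{\sigma,n}(\{n\}),\qquad
a^{k+1}(\sigma)=\lim_{n\to p}a^k(\sigma n),\qquad
0=\lim_{n\to p}d_{\sigma,n}(\{i\});
\end{equation}
the third holds for every $i\in\N$. Put $a_j:=a^j(\emptyset)$.

There are only countably many limits in \eqref{eq:limits}, so they all
hold as ordinary limits along some infinite set $B\subset\N$. Shrinking
$B$, we may assume that $B\notin p$ and $|e_\emptyset|(\overline B)<\eps$,
where the closure is taken in $\beta\N$. By Rosenthal's lemma
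\cite{Rosenthal}, for each $\sigma$ and each $m\ge1$, every infinite
subset of $B$ has an infinite subset $B'$ such that
\[
|d_{\sigma,n}|\bigl(\overline{B'\setminus\{n\}}\bigr)<1/m
\qquad(n\in B').
\]
By diagonalisation, choose an infinite set $A\subset B$ which, for each
pair $(\sigma,m)$, is contained in such a set $B'$ up to finitely many
points. Put $V:=\overline A$. By the first and third limits in
\eqref{eq:limits},
\[
d_{\sigma,n}(V)\longrightarrow a^0(\sigma)\quad
\text{as }n\to\infty\text{ in }A,\text{ for every }\sigma .
\]

Choose $z\in V\setminus\N$. Given $J\subset\{0,\dots,l\}$, put $z_j:=z$ for
$j\in J$ and $z_j:=p$ otherwise, and let
\[
y_J:=\lim_{n_0\to z_0}\cdots\lim_{n_l\to z_l}(n_0,\dots,n_l)\in G .
\]
Then $r_j(y_J)=z_j$ for all $j$. Take the same iterated limit in the
identity
\[
e_{(n_0,\dots,n_l)}(V)=e_\emptyset(V)
+\sum_{j=0}^ld_{(n_0,\dots,n_{j-1}),n_j}(V).
\]
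If $j\notin J$, the limit of the $j$th summand in $n_j$ is $0$. If
$j\in J$, it is $a^0(n_0,\dots,n_{j-1})$. The remaining limits turn this
into $a^j(\emptyset)$, because the second equation in \eqref{eq:limits}
holds along both $p$ and $z$. Thus
$e_{y_J}(V)=e_\emptyset(V)+\sum_{j\in J}a_j$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Lemma~\ref{lem:attach} with $D=L$ gives a space $C(K)$ which is
$\lambda$-injective exactly when $C(L)$ is $(\lambda-2)$-injective. It is
therefore enough to treat $\lambda=3+2\eta$ with $0\le\eta<1$.

Choose rationals $\eta_k\in(\eta,1)$ with $\eta_k\to\eta$, and put
\[
\theta:=\frac{1-\eta}{1+\eta},\qquad
\theta_k:=\frac{1-\eta_k}{1+\eta_k}\in(0,\theta).
\]
Partition $\{1,2,\dots\}$ into non-empty finite sets $B_k$ such that each
$\theta_k|B_k|$ is an integer. Call a set $J\subset\{0,1,\dots\}$
\emph{admissible} if $0\in J$ and $|J\cap B_k|=\theta_k|B_k|$ for all $k$.
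Let $C$ be the set of those $x\in G$ for which there is an admissible $J$
with
\[
r_j(x)=r_0(x)\quad(j\in J),\qquad r_j(x)=p\quad(j\notin J).
\]
Let $\pi\colon G\to L$ be the quotient map which collapses $F$ to a point,
and let $K$ be given by Lemma~\ref{lem:attach} with $D:=\pi(C)$.

\smallskip\noindent\emph{Upper bound.}
Consider the kernel from $G$ to $F$ defined by
\[
e^k_x:=\delta_{r_0(x)}+\eta_k\delta_p
-\frac{1+\eta_k}{|B_k|}\sum_{j\in B_k}\delta_{r_j(x)} .
\]
Its values have total mass zero and norm at most $2+2\eta_k$. For $x\in F$
we have $e^k_x=\delta_x-\delta_p$. For $x\in C$ we have
$e^k_x=\eta_k(\delta_{r_0(x)}-\delta_p)$, since
$1-(1+\eta_k)\theta_k=\eta_k$. Hence $\mu_{\pi(x)}:=\delta_x-e^k_x$ is a
well-defined averaging kernel for $\pi$. Its norm is at most $3+2\eta_k$
everywhere and at most $1+2\eta_k$ on $D$. So $C(K)$ is
$(3+2\eta_k)$-injective for every $k$.

\smallskip\noindent\emph{Non-attainment.}
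Suppose that $C(K)$ is $(3+2\eta)$-injective, and let $\mu$ be the kernel
provided by Lemma~\ref{lem:attach}. Put $e_x:=\delta_x-\mu_{\pi(x)}$.
Since $\pi_*e_x=0$, this is a kernel from $G$ to $F=\beta\N$ whose values
have total mass zero. For $x\notin F$ we have
$\|\mu_{\pi(x)}\|=1+\|e_x\|$. As $G\setminus F$ is dense, every clopen set
$V\subset\beta\N$ satisfies
\begin{equation}\label{eq:bounds}
|e_x(V)|\le1+\eta\quad(x\in G),\qquad
|e_x(V)|\le\eta\quad(x\in C\setminus F).
\end{equation}

Let $(a_j)$ be given by Lemma~\ref{lem:coefficients}. Since
$e_{(n)}-e_\emptyset=\delta_n-\delta_p$, we have $a_0=1$. The first bound
in \eqref{eq:bounds} gives $|\sum_{j\in J}a_j|\le1+\eta$ for every finite
$J$. Thus $\sum_j|a_j|<\infty$, and the numbers
$m_k:=\sum_{j\in B_k}(-a_j)_+$ satisfy $\sum_km_k\le1+\eta$.

Let $J$ be admissible. Given $\eps>0$, take $z$ and $V$ from
Lemma~\ref{lem:coefficients}, and let $y$ be a cluster point of the
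sequence $(y_{J\cap[0,l]})_l$. Then $r_j(y)=z$ for $j\in J$ and $r_j(y)=p$
otherwise. Hence $y\in C$. Also $y\notin F$, because $z\ne p$ and $J$
contains some $j\ge1$. By continuity,
$|e_y(V)-\sum_{j\in J}a_j|\le\eps$. As $\eps$ is arbitrary, the second
bound in \eqref{eq:bounds} gives $\sum_{j\in J}a_j\le\eta$.

Now choose $J$ by taking, in each block $B_k$, the $\theta_k|B_k|$ indices
with the largest values of $a_j$. Then
$\sum_{j\in J\cap B_k}a_j\ge\theta_k\sum_{j\in B_k}a_j\ge-\theta_km_k$,
and so
\[
1-\eta\le\sum_k\theta_km_k<\theta(1+\eta)=1-\eta .
\]
The strict inequality holds because $\theta_k<\theta$ for every $k$,
$\sum_km_k\le1+\eta$ and $\theta>0$. This contradiction shows that $C(K)$
is not $(3+2\eta)$-injective.
\end{proof}

\begin{remark}
By Theorems~A and~B, the projection constants of $C(K)$-spaces include all
of $\{3-2/n:n\ge1\}\cup[3,\infty)$. Neither theorem covers spaces $K$
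without the ccc for which $2\le\lambda(K)<3$. We do not know whether these
give further values, or whether their constants are always attained.
\end{remark}

\end{document}
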